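# Efficient computation of Gray codes in Cayley expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gray code for a finite group with a given set of generators is a Hamilton cycle in its Cayley graph. Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov proved that such a cycle exists whenever the graph is a sufficiently good spectral expander. Their construction operates on the entire graph, which for a permutation group of degree $n$ may have $n!$ vertices. We show that each of these graphs has a Hamilton cycle that is described by a grammar of size polynomial in $n$. After preprocessing, this cycle can be traversed in constant worst-case time per step and polynomial space, and it can be ranked and unranked in polynomial time. For a large constant number of random permutations as generators, the preprocessing also takes polynomial time.

## 1. Introduction

A *Gray code* lists all objects of a combinatorial class so that each arises from its predecessor by one of a prescribed set of moves. Equivalently, it is a Hamilton cycle in the graph defined by the moves; see the survey [Müt23]. Two questions arise for every such graph. Does a Hamilton cycle exist? If so, can it be followed with little time per step, and with memory polynomial in the size of a single object? For highly symmetric graphs the first question is Lovász's problem on vertex-transitive graphs, and every connected Cayley graph on at least three vertices is conjectured to have a Hamilton cycle.

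The middle levels of the hypercube illustrate the distance between the two questions. Mütze's existence proof [Müt16], implemented directly, needs exponential time and space. Mütze and Nummenpalo turned it into an algorithm with linear space and linear amortized time per step [MN18], and later reached constant time [MN20].

For Cayley graphs, efficient algorithms have been designed for particular generators. Examples are adjacent transpositions and other Coxeter generators [CSW89], and a rotation together with a swap [SW20, LMNW23]. For the latter, Rytter and Zuba [RZ21] described the Gray code by a small grammar and used it for ranking and unranking. Pak and Radoičić [PR09] treat all finite groups, but they choose the generators themselves.

Existence is known in far greater generality. For a $d$-regular graph $\Gamma$, let $\lambda(\Gamma)$ be the second largest absolute value of an adjacency eigenvalue. A graph with $m\ge3$ vertices is a *$K$-expander* if every set $Y$ of fewer than $m/2K$ vertices has at least $K|Y|$ neighbors outside $Y$, and any two disjoint sets of at least $m/2K$ vertices are joined by an edge.

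**Theorem 1** ([DMM+24, Theorems 1.4 and 7.2]). *For a sufficiently large constant $K$, every $K$-expander has a Hamilton cycle. Moreover, every $d$-regular graph $\Gamma$ with $\lambda(\Gamma)<d/K$ has a Hamilton cycle, which can be found in time polynomial in the number of vertices.*

More recent results give Hamilton cycles in moderately dense Cayley graphs [BDMP26] and in weaker expanders of larger degree [BJ26], and cycles of linear length in all connected vertex-transitive graphs [MZ26]. These theorems do not provide a short description of the cycle. To our knowledge, no Gray code algorithm with polynomial delay and space was known for general Cayley expanders, or for random generators of the symmetric group.

### 1.1. Our results

Let $G$ be a group of order $N\ge3$, and let $S=S^{-1}\subseteq G\setminus\{1\}$ be a generating set of size $d$. The Cayley graph $\Gamma=\operatorname{Cay}(G,S)$ has the edges $\{x,xs\}$ with $x\in G$ and $s\in S$. The *word* of a walk is the sequence of generators it uses.

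A *grammar* (or straight-line program) is a list of rules, each defining a word either as a single generator or as the concatenation of two earlier words. Its *size* is the number of rules, and its *depth* is the largest height of a derivation tree.

Let $q(G)$ be the least $q$ for which there is a subgroup chain from $G$ to $1$ with all indices at most $q$. Point stabilizers show that $q(G)\le n$ for $G\le S_n$. For solvable $G$, the number $q(G)$ is the largest prime divisor of $N$.

**Theorem 2.** *There is a constant $\varepsilon>0$ such that every Cayley graph $\Gamma=\operatorname{Cay}(G,S)$ with $\lambda(\Gamma)\le\varepsilon d$ has a Hamilton cycle whose word is given by a grammar of size $O(q(G)\log^{30}N)$ and depth $O(\log N)$.*

For $G\le S_n$, an *efficient Gray code* is a Hamilton cycle of $\Gamma$ together with a data structure of size $n^{O(1)}$ that supports the following operations on a word RAM.

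- *Generation:* Starting from any $x\in G$, and after an initialization in time $n^{O(1)}$, output the generators along the cycle in worst-case time $O(1)$ each, using space $n^{O(1)}$.
- *Ranking and unranking:* Compute the position of a given element on the cycle, or the element at a given position, in time $n^{O(1)}$.

**Theorem 3.** *If $G\le S_n$ and $\lambda(\Gamma)\le\varepsilon d$, then $\Gamma$ has an efficient Gray code. It can be computed from $S$ in working space $n^{O(1)}$.*

By the Alon–Roichman theorem [AR94], this applies with high probability to every permutation group of large order $N$ with $O(\log N)$ random generators. For the symmetric group a constant number of random generators suffices, and the data structure can also be found quickly. The proof does not need the Cayley graph itself to be an expander.

**Theorem 4.** *For every sufficiently large constant $r$ there is a randomized polynomial-time algorithm with the following property. Given independent uniformly random $s_1,\dots,s_r\in S_n$, with probability $1-o(1)$ it computes an efficient Gray code for the group they generate, with $S=\{s_1^{\pm1},\dots,s_r^{\pm1}\}$. Otherwise it reports failure.*

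*Remark 5.* We do not obtain polynomial preprocessing time in the full generality of Theorem 3. Our exponents are far too large for practical use. Constant time refers to naming the next generator; applying it to a stored permutation takes time $O(n)$. Graphs with poor expansion, including the middle levels graph itself, are not covered.

We construct a Hamilton cycle in a small quotient of $\Gamma$ and lift it along a subgroup chain. The classical factor group lemma (see [WG84]) requires the lift to be a single cycle. We let it fall into at most $q(G)$ cycles and join these by *switches*, which play the role of the flippable pairs in [MN18]. Each lifting step then makes only a few changes to a periodic word, so the grammar stays small.

The main difficulty is that $\Gamma$ comes with no explicit switches. We have to build them inside the small quotient so that all their cycles also close up in $\Gamma$.

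### 1.2. Outline of this paper

Section 2 describes the lifting algorithm and its input, which we call a seed. Section 3 shows that the algorithm is correct and that expanders have seeds. Section 4 gives the time and space bounds and proves Theorems 2 and 3. Section 5 proves Theorem 4.

## 2. The algorithm

### 2.1. Basic definitions

Throughout, $L:=\lceil\log_2N\rceil$.

*Quotients.* A subgroup $H\le G$ acts on $\Gamma$ by left multiplication. The quotient $X=H\backslash\Gamma$ is the multigraph on the $M:=[G:H]$ cosets $Hx$ in which the letter $s$ leads from $Hx$ to $Hxs$. We write $\overline Y$ for the image in $X$ of a vertex, set or subgraph $Y$ of $\Gamma$. We call $Y$ *faithful* if its vertices lie in distinct cosets. A walk in $X$ has a unique lift from each preimage of its first vertex, obtained by reading the same word.

*Subgroup chains.* We fix a chain $H=H_0>H_1>\dots>H_t=1$ and put $a_i:=[H_i:H_{i+1}]$ and $X_i:=H_i\backslash\Gamma$. Thus $X_0=X$, $X_t=\Gamma$ and $t\le L$. We also fix $T\subseteq H$ with $|T|\le L$ such that $T\cap H_i$ generates $H_i$ for every $i$. Such a set is found greedily from the bottom of the chain, as every new element at least doubles the generated subgroup.

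### 2.2. Switches and seeds

A *switch* is a subgraph of $\Gamma$ with two specified spanning subgraphs, its *states*. Each state consists of two disjoint paths. Both states have the same four end vertices, but they pair them up differently.

If a 2-factor contains one state, then *toggling* the switch replaces it by the other state. The result is again a 2-factor. If the two paths were on different cycles, then toggling joins these two cycles into one.

A *seed* consists of

- a path $\widetilde C$ in $\Gamma$, starting at a vertex $x_0$, that is the lift of one traversal of a Hamilton cycle $C$ of $X$, and
- for each $g\in T$, a faithful switch $\Sigma_g$ whose first state consists of paths $Q_g$ and $Q'_g$.

We require that the images $\overline{\Sigma_g}$ are pairwise disjoint and that
$$Q_g\subseteq\widetilde C,\qquad Q_g'\subseteq g\widetilde C\qquad\text{for all }g\in T.\tag{1}$$

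The images in $X_i$ of the translates $h\Sigma_g$, where $h\in H$ and $g\in T$, are called *copies*. Any two copies are equal or disjoint. The preimage of $C$ in $X_i$ is a 2-factor that contains the first state of every copy.

### 2.3. Lifting a seed to a Hamilton cycle

**Algorithm** $\mathrm{Lift}$. *Input:* a seed. *Output:* a Hamilton cycle of $\Gamma$.

Set $C_0:=C$. For $i=0,\dots,t-1$ perform the following steps, and then return $C_t$.

- **L1.** Let $F$ be the preimage of $C_i$ in $X_{i+1}$.
- **L2.** Let $\mathcal S$ be the set of images in $X_{i+1}$ of $h\Sigma_g$ and $hg^{-1}\Sigma_g$, for all $h\in H_i$ and $g\in T$.
- **L3.** While some copy in $\mathcal S$ has its two paths on different cycles of $F$, toggle it.
- **L4.** Set $C_{i+1}:=F$.

The copies in L2 depend only on $g$ and $H_{i+1}h$, so $|\mathcal S|\le2a_iL$. The cycles $C_i$ are never stored explicitly. Their representation is described in Section 4.

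## 3. Correctness of the algorithm

### 3.1. Lift computes a Hamilton cycle

**Lemma 6.** *Each $C_i$ is a Hamilton cycle of $X_i$ that arises from the preimage of $C$ by toggling copies. In iteration $i$, at most $a_i-1$ copies are toggled.*

*Proof.* We use induction on $i$, the case $i=0$ being clear. In L1, the 2-factor $F$ arises from the preimage of $C$ by toggling copies. Each of its cycles contains one of the $a_i$ vertices $H_{i+1}hx_0$ with $h\in H_i$. Every toggle reduces the number of cycles, so L3 stops after at most $a_i-1$ toggles. At that point, the vertices of each copy in $\mathcal S$ lie on a single cycle.

For $h\in H_i$, consider the image of $h\widetilde C$ in $X_{i+1}$. By (1), each of its edges belongs to $F$ or to a copy in $\mathcal S$. Hence all its vertices lie on a single cycle $F_h$ of $F$.

For $g\in T\cap H_i$, the switch $h\Sigma_g$ meets both $h\widetilde C$ and $hg\widetilde C$, so $F_h=F_{hg}$. These elements $g$ generate $H_i$, so all $F_h$ coincide. Every cycle of $F$ is some $F_h$, so $F$ is a Hamilton cycle. ∎

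### 3.2. Expanding quotients

It remains to construct seeds. Let $K\ge4$ be as in Theorem 1. We choose constants in the following order: a large power of two $b$, with $\delta:=1/(2b)$; then a small $\varepsilon>0$; then a large integer $J_0$.

For $x,y\in V(X)$ let $P(x,y):=|\{s\in S:xs=y\}|/d$, and extend $P$ to sets by summation. The matrix $P$ is symmetric and stochastic. In Sections 3.2 and 3.3 we assume the following.

> $(*)$ We have $H\neq1$ and $M\ge J^{15}$ for an integer $J\ge\max\{L,J_0\}$. On the vectors with sum zero, $P$ has norm at most $\varepsilon$.

The expander mixing lemma then gives
$$\Big|P(A,B)-\frac{|A||B|}{M}\Big|\le\varepsilon\sqrt{|A||B|}\qquad\text{for all }A,B\subseteq V(X).\tag{2}$$

Call $R\subseteq V(X)$ *thick* if $P(x,R)\ge\delta$ for every $x\in V(X)$. Summing over $x$ gives $|R|\ge\delta M$. Let $\mathcal N(Y)$ be the set of vertices with a neighbor in $Y$, which may intersect $Y$. Put $\kappa:=(\delta/2\varepsilon)^2$ and $f:=\lfloor\delta M/4\rfloor$. We may assume that $\kappa>K+1$ and $f>8\varepsilon M$.

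**Lemma 7.** *Let $R$ be thick.*

*(a) Any two sets of more than $\varepsilon M$ vertices are joined by an edge.*

*(b) Every $Y\subseteq V(X)$ satisfies $|\mathcal N(Y)\cap R|\ge\min\{\kappa|Y|,\delta M/2\}$.*

*(c) The graph $X[R]$ contains a path with at least $\delta M/2$ vertices.*

*(d) If $A,B\subseteq V(X)\setminus R$ are disjoint and $|A|=|B|$, then there are $|A|$ disjoint paths from $A$ to $B$ with interiors in $R$.*

*(e) Let $Y\subseteq G$ be faithful with $\overline Y\cap R=\emptyset$ and $1\le|Y|\le J^7$, and let $U\subseteq V(X)$ with $|U|\le2|Y|$. Then there is a faithful set $F\supseteq Y$ of size $f$ with $\overline{F\setminus Y}\subseteq R\setminus U$, such that every vertex of $F$ has distance at most $L$ from $Y$ in $\Gamma[F]$.*

*Proof.* (a) This follows from (2).

(b) Let $Z:=\mathcal N(Y)\cap R$. If $|Z|\le\delta M/2$, then (2) gives $\delta|Y|\le P(Y,Z)\le\delta|Y|/2+\varepsilon\sqrt{|Y||Z|}$. Hence $|Z|\ge\kappa|Y|$.

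(c) Following [BKS12], run a depth-first search in $X[R]$. At some moment the finished and the unvisited vertices are equally many. No edge joins these two sets, so by (a) each has size at most $\varepsilon M$. The stack is then a path with at least $(\delta-2\varepsilon)M$ vertices.

(d) Otherwise, by Menger's theorem, a set $Z$ with $|Z|<|A|$ separates $A$ from $B$ in $X[A\cup B\cup R]$. Let $A'$ be the set of vertices reachable from $A\setminus Z$ in this graph after deleting $Z$. We have $|Z\cap R|<|A\setminus Z|\le|A'|$, so $|\mathcal N(A')\cap R|<2|A'|$. By (b), $|A'|>\delta M/4$. The same holds for the set $B'$ reachable from $B\setminus Z$, which contradicts (a).

(e) Put $B_0:=\overline Y$ and $B_{j+1}:=B_j\cup((\mathcal N(B_j)\cap R)\setminus U)$. By (b),
$$|B_{j+1}|\ge\min\{\kappa|B_j|,\delta M/2\}-2|Y|\ge\min\{2|B_j|,f\}.$$
So a breadth-first search reaches $f$ vertices within $L$ rounds. Stop it at that moment, and lift the search forest with its roots at $Y$. ∎

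**Lemma 8.** *Let $V_1',V_2'\subseteq V(X)$ be disjoint sets with $P(x,V_j')\ge1/2-10\delta$ for all $x\in V(X)$ and $j=1,2$. For any $y_1\in V_1'$ and $y_2\in V_2'$, the graph $X[V_1'\cup V_2']$ has a Hamilton path from $y_1$ to $y_2$.*

*Proof.* Let $m:=|V_j'|\ge M/3$. We first check that the simple graph underlying $X[V_j']$ is a $K$-expander. Sets of size at most $\varepsilon M$ expand sufficiently by Lemma 7(b). If $\varepsilon M<|Y|<m/2K$, then by Lemma 7(a) the set $Y$ has at least $m-|Y|-\varepsilon M\ge m/2$ neighbors in $V_j'\setminus Y$. The condition on pairs of large sets also follows from Lemma 7(a).

By Theorem 1, $X[V_j']$ has a Hamilton cycle, and hence a Hamilton path $Q$ starting at $y_j$. We apply Pósa rotations [Pós76] with $y_j$ fixed. Maintain a set $E_j$ of possible last vertices, with one stored path for each. Rotate every stored path in all possible ways, and store a result whenever its last vertex is new.

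When this process ends, every $y\in\mathcal N(E_j)\cap V_j'$ belongs to $E_j$ or is next to a vertex of $E_j$ on $Q$. Suppose not. Every edge deleted by a rotation has an end in $E_j$, so $y$ has the same neighbors on every stored path as on $Q$. Rotating at $y$ then puts one of these neighbors into $E_j$, a contradiction.

Thus $|\mathcal N(E_j)\cap V_j'|\le3|E_j|$, and Lemma 7(b) gives $|E_j|\ge\delta M/6$. By Lemma 7(a) there is an edge between $E_1$ and $E_2$, which joins two stored paths as required. ∎

**Lemma 9.** *The set $V(X)$ has a partition into $b$ classes such that $|P(x,R)-1/b|\le1/b^2$ for every vertex $x$ and every class $R$.*

*Proof.* Harvey [Har15] proved the following. If a matrix $B$ has entries in $[-1,1]$, and all its rows and columns have $\ell_1$-norm at most $\Delta$, where $\Delta\ge4$, then some $\pm1$-vector $z$ satisfies $\|Bz\|_\infty=O(\sqrt{\Delta\log\Delta})$.

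By (2), all entries of $P$ are at most $2\varepsilon$. Applying the theorem to any set of columns of $P/2\varepsilon$ splits this set into two parts whose weights $P(x,\cdot)$ differ by $O(\sqrt{\varepsilon\log(1/\varepsilon)})$ for every $x$. We repeat this for $\log_2b$ rounds. ∎

### 3.3. From connectors to a seed

A *layout* consists of pairwise disjoint subsets of $V(X)$ of three kinds:

- four thick sets $R_1,\dots,R_4$;
- two sets $V_1,V_2$ with $P(x,V_j)\ge1/2-10\delta$ for all $x$;
- $J^6$ sets $D$, called *connectors*, each with the following property.

> (C) Let $J\le\Lambda\le J^7$. Let $Y,Y'$ be faithful paths in $\Gamma$ with $\Lambda$ vertices each and disjoint images in $R_1$. Let $U\subseteq R_2\cup R_3$ with $|U|\le\Lambda$. Then $\Gamma$ has a faithful path from $Y$ to $Y'$ of length at most $J\Lambda$, whose interior maps into $D\cup((R_2\cup R_3)\setminus U)$ and uses at most $J$ vertices of $R_2\cup R_3$.

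The point of (C) is that the path joins two *prescribed lifts* of $\overline Y$ and $\overline{Y'}$. This lets us close cycles in $\Gamma$ while keeping them embedded in $X$.

Our switches are even cycles with attached paths. Gadgets of this kind are used as comparators of sorting networks in [KLOP14, HMMP23].

**Lemma 10.** *Let $(z_j)_{j\in\mathbb Z_{2\ell}}$ be a cycle with $\ell\ge2$. For $1\le j\le\ell-2$ join $z_j$ to $z_{-j}$ by a path, where the interiors of these paths are disjoint from each other and from the cycle. The resulting graph is a switch with end vertices $z_0,z_{\ell-1},z_\ell,z_{\ell+1}$.*

*Proof.* A state consists of all added paths and one of the two perfect matchings of the cycle. For the matching that contains $z_0z_1$, the path from $z_0$ visits $z_1,z_{-1},z_{-2},z_2,z_3,\dots$, uses every added path, and ends at one of the two vertices $z_{\pm(\ell-1)}$. The other one is matched to $z_\ell$. The reflection $j\mapsto-j$ exchanges the two matchings, and it exchanges $z_{\ell-1}$ with $z_{-(\ell-1)}=z_{\ell+1}$. So the second state pairs the end vertices differently. ∎

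**Lemma 11.** *If $(*)$ holds and $X$ has a layout, then there is a seed.*

*Proof.* By Lemma 7(c), $X[R_1]$ has a path with $\delta M/2$ vertices. We cut disjoint subpaths from it as needed and call them *handles*. Each application of (C) uses a new connector, and $U$ is the set of vertices of $R_2\cup R_3$ used so far.

*Step 1: Even cycles.* For each $g\in T$, take two handles with $3J^3$ vertices, lift them arbitrarily, and divide each into three consecutive blocks of $J^3$ vertices. Join corresponding blocks using (C). The resulting faithful graph contains two vertices joined by three internally disjoint paths. Two of these paths have lengths of equal parity, and they form an even cycle $Z_g$ in $\Gamma$ of length at most $6J^3+3J^4\le4J^4$.

This step applies (C) at most $3J$ times, so $|U|\le3J^2\le J^3$ throughout. The images $\overline{Z_g}$ are disjoint, and together they have a vertex set $A$ of size at most $4J^5$.

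*Step 2: Preparing connections.* Take $|A|$ new handles with $J^7$ vertices each. By Lemma 7(d), join $A$ to their first vertices by disjoint paths through $R_4$. Every vertex of $A$ now has a private path that ends with a handle.

Suppose that $y,y'\in G$ have distinct images in $A$. Lift the two private paths so that they start at $y$ and $y'$, and apply (C) to the lifted handles. This yields a faithful path in $\Gamma$ from $y$ to $y'$, which we call a *wire*.

Each vertex of $A$ will be an end of the image of at most one wire. So there are at most $2J^5$ wires, and $|U|\le3J^2+2J^6\le J^7$ throughout. The images of the wires are disjoint and meet $A$ only in their ends. In total we use fewer than $J^6$ connectors and at most $6J^4+4J^{12}\le\delta M/2$ handle vertices.

*Step 3: Switches.* Add wires to each $Z_g$ as in Lemma 10. This gives faithful switches $\Sigma_g$ with disjoint images. Let $Q_g,Q_g'$ be the paths of the first state. The private paths of their end vertices are still unused. So we can use wires to concatenate the $2|T|$ paths $Q_g$ and $g^{-1}Q_g'$, $g\in T$, into one faithful path $\Pi$. Let $x_0$ and $x_1$ be its ends.

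*Step 4: Completing the cycle.* The path $\overline\Pi$ avoids $V_1\cup V_2$. Let $V_2':=V_2\cup\{\overline{x_1}\}$, and let $V_1'$ consist of $\overline{x_0}$ and all vertices outside $\overline\Pi\cup V_2$. By Lemma 8, $\overline\Pi$ extends to a Hamilton cycle $C$ of $X$. Its lift $\widetilde C$ that begins with $\Pi$ satisfies (1). ∎

### 3.4. Connectors in expanders

The next proof offers two alternative routes between consecutive paths in a connector. They are chosen so that the set of reachable lifts grows geometrically, in the spirit of the cube doubling argument of Babai and Szemerédi [BS84].

**Lemma 12.** *Suppose that $\lambda(\Gamma)\le\varepsilon d$, $J=J_0L^2$, $H\ne1$ and $M\ge J^{15}$. Then $(*)$ holds and $X$ has a layout.*

*Proof.* Eigenvectors of $P$ lift to eigenvectors of the normalized adjacency matrix of $\Gamma$, so $(*)$ holds.

Take the partition from Lemma 9. Let $R_1,\dots,R_4$ be four of its classes, set two more classes aside, and divide the others equally between $V_1$ and $V_2$. Then, for all $x$,
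$$P(x,R_i)\ge3\delta/2,\qquad P(x,V_j)\ge1/2-8\delta.\tag{3}$$
By Lemma 7(c), one of the classes set aside contains $4LJ^6$ disjoint paths with $J^7$ vertices each. Group them into $J^6$ sets $D$ of $4L$ paths. We verify (C) for such a set $D$.

Shorten each path of $D$ to $\Lambda$ vertices and lift it arbitrarily. Call the lifts $Y_1,\dots,Y_{2L}$ and $Y_1',\dots,Y_{2L}'$, and put $Y_0:=Y$ and $Y_0':=Y'$.

Starting from $A_0:=\{1\}$, we construct sets $A_i=A_{i-1}\{v_i,v_i'\}\subseteq H$. With each we construct two paths, leading from $Y_{i-1}$ to $v_iY_i$ and to $v_i'Y_i$. Each path has at most $2L$ interior vertices. These map into $(R_2\cup R_3)\setminus U$, and we add their images to $U$ after the step. Altogether we add at most $16L^2\le J$ vertices, so $|U|\le2\Lambda$ at all times.

Suppose that $A:=A_{i-1}$ satisfies $|A|<|H|/8$. By Lemma 7(e), extend $Y_{i-1}$ to a set $F$ using $R_2$, and extend $Y_i$ to a set $F'$ using $R_3$. The images of $F$ and $F'$ are disjoint. By (2), there are at least $df^2/2M$ pairs $(x,s)\in F\times S$ with $xs\in HF'$. Each such pair has a *value*, namely the unique $v\in H$ with $xs\in vF'$, and it yields a path from $Y_{i-1}$ to $vY_i$ of the required kind.

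Fix one value $v$. We claim that some value $v'$ satisfies $|Av\cap Av'|\le|A|/2$. Otherwise, for every pair $(x,s)$, more than $|A|/2$ elements $a\in A$ satisfy $axs\in AvF'$. As $F$ is faithful, $\Gamma$ then has more than $d|A|f^2/4M$ edges between $AF$ and $AvF'$. Both sets have size $|A|f$, and $N=|H|M$. So the mixing lemma *in $\Gamma$* bounds the number of these edges by
$$d\Big(\frac{|A|^2f^2}{N}+\varepsilon|A|f\Big)<d\Big(\frac{|A|f^2}{8M}+\frac{|A|f^2}{8M}\Big),$$
a contradiction. With $v_i:=v$ and $v_i':=v'$ we get $|A_i|\ge\frac32|A_{i-1}|$.

After some number $i\le2L$ of steps we have $|A_i|\ge|H|/8$. The same procedure from $Y'$ gives a set $A_j'$ with $|A_j'|\ge|H|/8$. Extend $Y_i$ to $F$ and $Y_j'$ to $F'$ as before. The sets $A_iF$ and $A_j'F'$ have size at least $fN/8M>\varepsilon N$. Hence $\Gamma$ has an edge between $aF$ and $a'F'$ for some $a\in A_i$ and $a'\in A_j'$.

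Write $a$ as a product with one factor from each of the sets $\{v_1,v_1'\},\dots,\{v_i,v_i'\}$. This selects one path from each step. Suitable translates of these paths and of $Y_1,\dots,Y_i$ lead from $Y$ to $aY_i$. In the same way we get from $Y'$ to $a'Y_j'$. The edge just found gives a path from $aY_i$ to $a'Y_j'$ with at most $2L$ interior vertices.

The union of all these pieces is faithful. It contains a path from $Y$ to $Y'$ with at most $4L\Lambda$ vertices over $D$ and at most $10L^2$ vertices over $R_2\cup R_3$. This proves (C). ∎

## 4. Running time and space requirements

### 4.1. The size of the grammar

**Lemma 13.** *If $a_i\le q$ for all $i$, then the word of the cycle returned by $\mathrm{Lift}$ has a grammar of size $O(M+qL^2)$ and depth $O(L)$.*

*Proof.* Along with each word we store its inverse, which is the word of the reversed walk. This doubles the number of rules.

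If a word is derived with depth $\Delta$, then any nonempty factor of it can be derived with depth at most $\Delta$ using $O(\Delta)$ new rules. Indeed, a prefix is either a prefix of the left child, or the left child followed by a prefix of the right child. Suffixes are symmetric. Any factor of length at least two consists of a suffix and a prefix of the two children of some node.

Let $\omega_i$ be the word of $C_i$, read from $H_ix_0$. We begin with balanced grammars for $\omega_0$ and for the paths in both states of all switches. They have total size $O(M)$ and depth $O(L)$.

The 2-factor in L1 consists of $a_i$ lifts of $C_i$, each with the word $\omega_i$. By Lemma 6, step L3 removes at most $2(a_i-1)$ subpaths and inserts as many switch paths. So $\omega_{i+1}$ is a concatenation of $O(a_i)$ *pieces*. Each piece is a factor of $\omega_i$ or of the word of a switch path, possibly inverted. We derive the pieces and concatenate them along a balanced tree. This increases the depth by $O(\log a_i)$.

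As $\prod_ia_i\le N$, the depth stays $O(L)$. Each of the at most $L$ iterations therefore adds $O(qL)$ rules. ∎

*Proof of Theorem 2.* Let $J:=J_0L^2$, and take a subgroup chain of $G$ with indices at most $q:=q(G)$. If $N\le qJ^{15}$, use a balanced grammar for the Hamilton cycle given by Theorem 1.

Otherwise, let $H$ be the first subgroup in the chain of index $M\ge J^{15}$. Then $M\le qJ^{15}<N$, so $H\neq1$. Lemmas 12 and 11 give a seed, and Lemmas 6 and 13 complete the proof. ∎

### 4.2. Ranking, unranking and delay

**Lemma 14.** *Let $G\le S_n$, let $H_0>\dots>H_t$ be a chain of pointwise stabilizers with indices at most $n$, and let $M\le n^{O(1)}$. Then a seed can be verified, and converted into an efficient Gray code, in polynomial time.*

*Proof.* Generators and coset representatives for the chain can be computed in polynomial time, and so can equality of cosets [Ser03]. In particular, the definition of a seed can be checked directly.

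*Unranking.* Store with each rule the length of its word and the product of its letters. The product of any prefix of $\omega_i$ is then found by one descent in the derivation tree.

*Ranking.* For each iteration $i$, store the vertices of the toggled copies with their positions on $C_{i+1}$. For every other piece of $\omega_{i+1}$, store the lift of $C_i$ it comes from, its interval on that lift, its direction and its position in $\omega_{i+1}$.

To rank $H_{i+1}x$, first compute recursively the position $j$ of $H_ix$ on $C_i$. Let $y$ be the product of $x_0$ and the first $j$ letters of $\omega_i$. Then $h:=xy^{-1}\in H_i$, and $H_{i+1}x$ has position $j$ on the lift of $C_i$ that starts at $H_{i+1}hx_0$. The stored tables now give its position on $C_{i+1}$. There is one recursive call per level, so the total time is polynomial.

*Running Lift.* Suppose that the data for $C_i$ are available. The copies in $\mathcal S$ have at most $2a_iM$ vertices. We locate each of them on one of the $a_i$ lifts of $C_i$ as above. The product of all letters of $\omega_i$ determines which lift follows which. The toggles stored at earlier levels determine the state of each copy. So we know $F$ explicitly, up to contracting the paths between these polynomially many vertices and the ends of the lifts. This suffices to perform L3 and to compute the new pieces and tables.

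*Generation.* Constant-delay traversal of grammars is known in general [GKPS05], and for small depth it is simple. Rank the starting element, descend to the corresponding leaf of the derivation tree, and continue with a cyclic depth-first traversal.

Producing any $j$ consecutive letters takes $O(j+L)$ steps. Indeed, every visited node lies on one of two root-to-leaf paths or in a completely traversed subtree, and every inner node has two children. We buffer the letters in a queue of capacity $cL$, which is filled during initialization. After each output we perform $c$ traversal steps, pausing if the queue is full. For a large enough constant $c$, the queue never runs empty. The stack and the queue have $O(L)$ entries. ∎

*Proof of Theorem 3.* Follow the proof of Theorem 2 with the chain of pointwise stabilizers and with $q:=n$. Here $L=O(n\log n)$. Either $N\le n^{O(1)}$ and we store a Hamilton cycle explicitly, or there is a seed with $M\le n^{O(1)}$. A seed has polynomial size and can be verified in polynomial time, so exhaustive search finds one in polynomial space. Now apply Lemma 14. ∎

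## 5. Preprocessing time for random generators

In this section $r$ is a constant that is large in terms of $\delta$ and $\varepsilon$, and *w.h.p.* means with probability $1-o(1)$ as $n\to\infty$. Permutations act on the right.

W.h.p. we have $d=2r$, and $G\in\{A_n,S_n\}$ by Dixon's theorem [Dix69]. Put $k:=700$ and $J:=n^8$, and let $H$ be the pointwise stabilizer of $1,\dots,k$. The vertices of $X$ are then the $k$-tuples of distinct points. We use the following theorem.

**Theorem 15** ([CGTvH24]). *Fix $k\ge1$ and $j\ge2$. Let $\pi_1,\dots,\pi_j\in S_n$ be independent and uniform, acting on $k$-tuples of distinct points. W.h.p. the operator $\sum_i(\pi_i+\pi_i^{-1})$ has norm at most $2\sqrt{2j-1}+o(1)$ on the vectors with sum zero.*

So w.h.p. $P$ has norm at most $2/\sqrt r\le\varepsilon$ on these vectors, and $(*)$ holds. We have to find a layout, to apply (C) in polynomial time, and to find the two Hamilton cycles in Lemma 8.

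### 5.1. A word of small support

As in work on the diameter of $S_n$ [BH05, EJ22], we obtain a transposition or a 3-cycle as a power of a short word. The idea of searching among products of one generator with a word in two others is from [EJ22].

Let $p:=2$ if $s_1$ is odd and $p:=3$ otherwise. Let $m$ be the largest integer that is at most $n-p$ and coprime to 6, so that $n-m\le6$. Let $\mathcal K$ be the class of permutations with one $m$-cycle, one $p$-cycle and no other nontrivial cycles. Its elements have the same sign as $s_1$, and $\mu:=|\mathcal K|/n!\ge1/(18n)$. Call a word *short* if its length is at most $\ell_0:=\log^2n$.

**Lemma 16.** *W.h.p. the following hold.*

*(a) Every nontrivial short reduced word in $s_1,\dots,s_6$ has at most $\log^9n$ fixed points.*

*(b) Among the words $u$ that consist of $\lceil2\log_2n\rceil$ factors $s_2^2$ or $s_3^2$, there is one with $w:=us_1\in\mathcal K$.*

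*(c) For every such $w$, every $0<j<m$ and every short word $\alpha$ in $s_2,\dots,s_6$, the permutation $\alpha w^j$ has at most $n^{2/3}$ fixed points.*

*(d) Let $\ell:=\lceil\log^{3/2}n\rceil$, and let $v$ be a uniformly random word in $\{s_4,s_5,s_6\}^{\ell}$. For all $x,y\in V(X)$ we have $\Pr[xv=y]=(1+o(1))/M$.*

*Proof.* (a) Fix the word and perform $\tau:=\lceil\log^3n\rceil$ trials. In each trial, choose a uniformly random point not seen before and trace the word from it, exposing values of the permutations as needed. The word is reduced, so every step exposes a new value until the trajectory meets a point already seen. Hence each trial finds a fixed point with conditional probability at most $3\tau\ell_0^2/n$.

On the other hand, given permutations for which the word has more than $\log^9n$ fixed points, each trial finds one with conditional probability at least $(\log^9n)/2n$. Comparing the probabilities that all trials succeed, we see that such permutations occur with probability at most $(6\tau\ell_0^2/\log^9n)^\tau\le e^{-\tau}$. There are only $e^{O(\log^2n)}$ short words.

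(b) Fix $s_2,s_3$ such that (a) holds for the words in these two letters, and condition on the sign of $s_1$. Each $u$ is even, so $\Pr[us_1\in\mathcal K]=2\mu$. For distinct words $u,u'$, put $g:=u'u^{-1}$. Frobenius' formula gives
$$\Pr[us_1\in\mathcal K,\ u's_1\in\mathcal K]=2\mu^2\sum_\chi\chi(\mathcal K)^2\frac{\chi(g)}{\chi(1)},$$
where $\chi$ runs over the irreducible characters of $S_n$. The two linear characters contribute 2 to the sum. For the others we use three facts.

- We have $|\chi(\mathcal K)|=O(1)$ by the Murnaghan–Nakayama rule, since a diagram has at most one rim hook of length $m>n/2$, and $n-m\le6$.
- If $g$ has $n^{o(1)}$ fixed points, then $|\chi(g)|\le\chi(1)^{1/2+o(1)}$ uniformly in $\chi$ [LaS08].
- For fixed $\sigma>0$, the sum of $\chi(1)^{-\sigma}$ over the nonlinear characters tends to 0 [LiS04].

So the joint probability is $(1+o(1))(2\mu)^2$. The expected number of successful words is at least $2\mu n^2\to\infty$, and Chebyshev's inequality proves (b).

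(c) Fix $u$, $j$ and $\alpha$. Condition on $s_2,\dots,s_6$, on $p$, and on $w\in\mathcal K$. Then $w^j$ is a uniformly random conjugate of a permutation with at most 6 fixed points. So $\alpha w^j$ has at most 6 fixed points in expectation. Changing the conjugating permutation by a transposition changes this number by at most 4. By the bounded differences inequality on $S_n$ [Mau79], it exceeds $n^{2/3}$ with probability $e^{-\Omega(n^{1/3})}$. A union bound over the $e^{O(\log^2n)}$ choices proves (c).

(d) Let $B$ be the operator $(s_4+s_5+s_6)/3$ on $k$-tuples. Four of the nine terms of $9B^*B$ are two independent uniform permutations and their inverses. By Theorem 15, w.h.p. $\|B\|^2\le(5+2\sqrt3+o(1))/9<0.95$ on the vectors with sum zero. So every entry of $B^\ell$ differs from $1/M$ by at most $0.95^{\ell/2}=o(1/M)$. ∎

The algorithm finds $w$ by trying all $O(n^2)$ words $u$. The permutation $c:=w^m$ is a $p$-cycle.

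If some generator is odd, the algorithm first renumbers the generators so that $s_1$ is odd. Our probability estimates are for a fixed numbering, and a union bound covers the constantly many numberings. After renumbering, $p=2$ if $G=S_n$ and $p=3$ if $G=A_n$. In both cases every element of $H$ is an easily computed product of at most $n$ cycles of length $p$ that belong to $H$.

### 5.2. Computing a layout

A *necklace* is obtained as follows. Choose $g_1\in A_n$ uniformly, choose independent words $v_1,v_2,\dots$ as in Lemma 16(d), and put $g_{i+1}:=g_iwv_i$. The necklace has $n^5+2J^7$ *beads*, with a *link* between any two consecutive ones.

- Bead $i$ consists of the vertices $g_iw^j\alpha$, where $0\le j<m$ and $\alpha$ is a prefix of $u$, possibly empty or all of $u$.
- Link $i$ consists of the vertices $g_iw\alpha$, where $\alpha$ is a nonempty proper prefix of $v_i$.

The *spine* is the walk from $g_1$ with the word $wv_1wv_2\cdots$, ending in the last bead. Put $z_i:=g_ic^{-1}g_i^{-1}$. We divide the middle $n^5$ beads into $n$ blocks of $n^4$ consecutive beads.

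Sample $J^6$ independent necklaces, and let $W$ be the image of their vertices in $X$. They have at most $n^{106}$ vertices in total.

**Lemma 17.** *W.h.p. the following hold.*

*(a) All listed vertices of all necklaces have distinct images in $X$.*

*(b) In every block of every necklace, each $p$-cycle occurs as some $z_i$.*

*(c) We have $P(x,W)\le\delta/2$ for all $x\in V(X)$.*

*Proof.* For (a) and (b), fix generators that satisfy Lemma 16.

(a) Two vertices of different necklaces have the same image with probability $1/M$. If two vertices of one necklace are separated by an entire word $v_i$, then we condition on all other choices. Lemma 16(d) bounds the probability by $2/M$.

Any other two vertices lie in the union of some bead $i$ with its adjacent links. So they have the form $g_iw^j\alpha$ and $g_iw^{j'}\beta$, where $0\le j'\le j<m$, where $\alpha,\beta$ are reduced words of length at most $\ell$ in $s_2,\dots,s_6$, and where $(j,\alpha)\ne(j',\beta)$. For a vertex of link $i-1$, the exponent is $0$ and the word is the inverse of a suffix of $v_{i-1}$.

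The two images coincide only if the tuple $Hg_i$ is fixed by $w^j\alpha\beta^{-1}w^{-j'}$. This permutation is conjugate to $\alpha\beta^{-1}w^{j-j'}$, so it has at most $n^{2/3}$ fixed points by Lemma 16(a) or (c). Given all the words $v_1,v_2,\dots$, the tuple $Hg_i$ is uniform. So the probability is at most $n^{-k/3}$. As $n^{212-k/3}=o(1)$, a union bound proves (a).

(b) We have $z_{i+1}=(g_iw)(v_ic^{-1}v_i^{-1})(g_iw)^{-1}$. By Lemma 16(d), the image of any fixed $p$-tuple under $v_i^{-1}$ is asymptotically uniform. Hence, given the earlier choices, $z_{i+1}$ equals any prescribed $p$-cycle with probability at least $n^{-3}$. A block misses it with probability at most $e^{-n}$, and a union bound applies.

(c) The set $W$ is independent of $s_7,\dots,s_r$. If the letters $s,s'$ come from two different ones among these generators, then $s^{-1}s'$ is uniform. So it maps a vertex of $W$ into $W$ with probability at most $|W|^2/M=o(1)$. Thus w.h.p., for every $x$, at most one of these generators supplies a letter $s$ with $xs\in W$. This gives $P(x,W)\le14/d\le\delta/2$. ∎

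**Lemma 18.** *W.h.p. we can compute a layout in polynomial time, such that the paths in (C) can also be found in polynomial time.*

*Proof.* Assign the vertices of $X$ to $b$ classes independently and uniformly. The entries of $P$ are $O(1/\sqrt r)$. By Hoeffding's inequality, the condition of Lemma 9 fails for a given vertex and class with probability $e^{-\Omega(\sqrt r/b^4)}$. Each such event shares variables with at most $bd^2$ others. For large $r$, the Moser–Tardos algorithm [MT10] therefore finds a partition as in Lemma 9 in expected polynomial time.

Form $R_1,\dots,R_4,V_1,V_2$ as in Lemma 12 and delete $W$ from them. By (3) and Lemma 17(c), they retain the weights required in a layout. The connectors are the images of the necklaces.

To verify (C), let $Y_1$ be the subpath of the spine with $\Lambda$ vertices that ends where the first block begins. Let $Y_2$ be the subpath with $\Lambda$ vertices that begins at the first bead after the last block.

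If $z_i\in H$, then $Hg_iw^m=Hg_i$, so the image of bead $i$ is a cycle. We may then pass this bead the other way round, reading $w^{-(m-1)}=c^{-1}w$ instead of $w$. Doing so at the beads $i_1<\dots<i_j$ leads from $Y_1$ to $z_{i_1}\cdots z_{i_j}Y_2$. By Lemma 17(b), for every $h\in H$ we can select at most one bead in each block so as to arrive at $hY_2$. This path has length at most $n^7$. By Lemma 17(a), its union with $Y_1$ and $hY_2$ is faithful.

By Lemma 7(e), extend $Y$ using $R_2$ and extend $Y_1$ using $R_3$. Lemma 7(a) gives an edge between the images of the two extensions. It yields a path from $Y$ to $aY_1$, for some $a\in H$, with at most $2L$ interior vertices. Add their images to $U$, and find a path from $Y'$ to some $a'Y_2$ in the same way. Finally take $h:=a^{-1}a'$ and translate the path through the necklace by $a$. The result satisfies (C), and all steps take polynomial time. ∎

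### 5.3. Completing the seed

The algorithmic part of Theorem 1 is stated for regular graphs, so we need one more reduction.

**Lemma 19.** *W.h.p., for all $V_1',V_2'$ as in Lemma 8, Hamilton cycles of $X[V_1']$ and $X[V_2']$ can be found in polynomial time.*

*Proof.* Expose the $2r$ images of a point one at a time. The probability that two newly exposed values hit the point itself or an earlier image is $O(n^{-2})$. So w.h.p. every point, and hence every tuple, has at least $d-2$ distinct neighbors other than itself.

Let $X'$ be the simple graph underlying $X[V_j']$. Since $V_1'$ and $V_2'$ are disjoint, $P(x,V_j')=1/2\pm10\delta$ for all $x$. So $X'$ has at most $(1/2+10\delta)M$ vertices, and its degrees are $(1\pm21\delta)r$. Its adjacency matrix differs from the matrix with all entries $d/M$ by at most $\varepsilon d+2\le\delta r$ in norm.

Put $\eta:=\sqrt\delta$, and let $\rho$ be an even integer with $|\rho-(1-\eta)r|\le1$. We claim that $X'$ has a $\rho$-regular spanning subgraph. By Tutte's factor theorem [Tut52], and since $\rho$ is even, it suffices to show that
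$$\rho|A|-\rho|B|+\sum_{x\in B}\deg x-e(A,B)-\operatorname{comp}(X'-A-B)\ge0\tag{4}$$
for all disjoint sets $A,B$ with $\nu:=|A|+|B|>0$. Here $\operatorname{comp}$ counts components.

The graph $X'$ is Hamiltonian by the proof of Lemma 8, so the number of components in (4) is at most $\nu$. Put $\theta:=|A|/\nu$. The norm bound gives
$$e(A,B)\le\frac{d|A||B|}{M}+\delta r\nu\le r\nu\big(\theta(1-\theta)+6\delta\big).$$
Hence the left-hand side of (4) is at least
$$r\nu\big((1-\eta)\theta+\eta(1-\theta)-\theta(1-\theta)-28\delta\big)=r\nu\big((\theta-\eta)^2+\eta-29\delta\big)>0.$$

So the subgraph exists, and the standard reduction to perfect matching finds it in polynomial time. The deleted edges form a graph of maximum degree at most $(\eta+21\delta)r+1$. Therefore all nontrivial eigenvalues of the subgraph have absolute value at most $(\eta+22\delta)r+1\le2\eta r<\rho/K$. The algorithm of Theorem 1 applies. ∎

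*Proof of Theorem 4.* We have $M\le n^{700}$, so $X$ can be stored explicitly. Compute a layout by Lemma 18 and follow the proof of Lemma 11. The applications of (C) are covered by Lemma 18, and the two Hamilton cycles by Lemma 19. All other steps are graph searches, a maximum flow computation and Pósa rotations in $X$.

So w.h.p. we obtain a seed in polynomial time. We verify it and convert it into an efficient Gray code by Lemma 14. If a step fails or exceeds its polynomial time bound, we report failure. ∎
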